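\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\eps}{\epsilon}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rs}{r^{\star}_s}
\newcommand{\rL}{r^{\star}_L}
\newcommand{\rH}{r^{\star}_H}
\newcommand{\Loss}{\mathrm{Loss}}
\newenvironment{pf}[1]{\par\medskip\noindent{\em #1}\hspace{1em}}{\hfill$\Box$\medskip}

\begin{document}

\title{Dynamic Reserve Prices for Repeated Auctions:\\ Only One Bidder Is Pivotal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Only One Bidder Is Pivotal}
\institute{}
\maketitle

\begin{abstract}
A seller who learns her reserve price from past bids gives the bidders a reason to shade them. Kanoria and Nazerzadeh showed that a threshold rule nevertheless keeps truthful bidding approximately optimal, with high probability, for all bidders in all rounds. We give a short proof with the same constants. A bidder can gain only while he alone is responsible for the high reserve, and on each realization at most one bidder is ever in this position. Markov's inequality then controls all bidders and all rounds at once. No posterior belief is computed, so the theorem also holds when the bids are made public. We recover the revenue guarantees as well, with one exception: when the low type can cross the threshold, the published revenue bound is false. We give a counterexample and prove a corrected bound that is asymptotically tight.
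\end{abstract}

\section{Introduction}\label{sec:intro}

Advertising exchanges sell similar impressions to the same advertisers many times over, often by second price auctions with a reserve. The best reserve depends on the distribution of the valuations, and past bids are the obvious source of information about it. But an advertiser who expects a high bid to raise his future prices may prefer to hide it.

Kanoria and Nazerzadeh~\cite{KN20}, henceforth KN, study this tension when the items are all of one type, high or low, which the seller does not know. Their \emph{threshold mechanism} starts with the reserve suited to the low type and switches for good once a bid exceeds a threshold. Their main result has two forms. Truthfulness is an approximate equilibrium at the outset (their Theorem~2), and with high probability it remains one in every round as the bidders acquire information (their Theorem~3).

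The second form is the harder one, because each bidder has beliefs of his own and they change over time. KN separate the bidders by valuation and participation history, and identify the one moment at which a bidder might deviate. They work out his posterior at that moment, introduce an auxiliary quantile of the switching time, and apply Bayes' rule to tail estimates at two different times.

Our proof needs none of these steps. Call a bidder \emph{pivotal} in a round if he is the only one who has bid above the threshold so far. A deviation can pay only in rounds where the deviator is pivotal. Let $A_i$ be the event that bidder $i$ is pivotal after a short initial phase. \emph{The events $A_1,\dots,A_n$ are disjoint}, and for the high type their union is unlikely. By Markov's inequality, it is then unlikely that any bidder ever assigns much probability to his own event, whatever he observes.

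We obtain Theorem~2 and Corollary~1 of KN in full, and all of Theorem~3 except its revenue bound for the low type. That bound is false as stated: a mistaken increase of the reserve can forfeit the whole price, which may far exceed the gap between the two reserves (Example~\ref{ex:false}). We prove the bound that does hold. For completeness we also treat KN's extension, the generalized threshold mechanism, which needs the same correction. Our theorems are numbered as in~\cite{KN20}, and we use no result from that paper.

\subsection{Related Work}

The closest work is~\cite{KN20}, and we know of no other proof of its theorems. The model, the mechanisms and the constants are KN's. So are the ideas of charging a deviation the gap between the reserves in each affected round, of discarding an initial phase, and of estimating by concavity who participates in that phase. Our contribution is the disjointness argument that replaces their analysis of beliefs.

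That argument has familiar relatives. The principle that few players can be influential at once appears in Fudenberg, Levine and Pesendorfer~\cite{FLP98} and in Al-Najjar and Smorodinsky~\cite{AS00}. Kalai~\cite{Kalai04} passes from approximate optimality in hindsight to robustness against the revelation of information. For a single bidder, our Lemma~\ref{lem:main} is the maximal inequality of Ville and Doob~\cite{Ville39,Doob53}.

Learning prices from strategic buyers has also been studied in other models; see~\cite{ARS13,Drutsa19,Hummel18,ILPT17}. In later work, KN~\cite{KN21} consider valuations that are redrawn in every round, and set each buyer's reserve from the bids of the others.

\paragraph{Organization}
Section~\ref{sec:model} sets up the model. Section~\ref{sec:threshold} bounds the gain from a deviation, and Section~\ref{sec:DIC} turns to dynamic incentive compatibility. Section~\ref{sec:general} covers the extension. The proof of the main result, Theorem~\ref{thm:DIC}, consists of Proposition~\ref{prop:gain}, inequality~\eqref{eq:loss}, Lemmas~\ref{lem:main} and~\ref{lem:tail}, and Appendix~\ref{app:DIC}.

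\section{Model and Preliminaries}\label{sec:model}

There are $n$ agents and $T$ rounds, with one item for sale in each. The items share a random type $s\in\{L,H\}$, which the agents know and the seller does not. Given $s$, the valuations $v_1,\dots,v_n$ are i.i.d.\ with distribution $F_s$, and they stay fixed over time. The indicator $x_{it}$ that agent $i$ participates in round $t$ has mean $\alpha_i$. These indicators are independent of one another, of $s$ and of the valuations. Round $t$ is a second price auction among the participants, with a reserve $r_t$ determined by earlier rounds. An agent's utility is his total value received minus his total payment.

Each $F_s$ is regular: it has a density $f_s$, and both $F_s$ and the virtual value $\phi_s(v)=v-(1-F_s(v))/f_s(v)$ are strictly increasing on the support. Let $\rs$ be the zero of $\phi_s$. Throughout, $\rho$ is the threshold, $0<\eps<\rH-\rL$, and
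\begin{gather*}
\Delta=\rH-\rL,\qquad \delta=\eps/\Delta,\qquad \ell=\log(2/\delta),\\
h=1-F_H(\rho)>0,\qquad \lambda=1-F_L(\rho),\qquad \alpha=\min_i\alpha_i>0 .
\end{gather*}
All probabilities are conditional on $s$.

\paragraph{Information Structure}
Let $\F_{it}$ be what agent $i$ knows in round $t$ under truthful play, and let $\F_{i0}$ consist of $s$ and $v_i$ alone. In KN's model he sees the reserves and his own participation, bids, allocations and payments. We call this \emph{private feedback}. Outside Section~\ref{sec:general} we assume only that $\F_{it}$ increases with $t$, and that it is determined by $s$, the valuations, the participation up to round $t$, and earlier tie-breaks.

Suppose that the other agents are always truthful and that $i$ has been truthful before round $t$. Let $g_{it}$ be the most that $i$ can add to his expected utility, given $\F_{it}$, by changing his strategy from round $t$ on. Thus $g_{i0}$ is his gain from a best response in the whole game.

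\begin{definition}[Incentive Compatibility \cite{KN20}]
A mechanism is \emph{$\eps$-incentive compatible} if $g_{i0}\le\eps\alpha_iT$ for all $i$, $s$ and $v_i$. It is \emph{$(\delta,\eps)$-dynamic incentive compatible} if, with probability at least $1-\delta$ under truthful play,
\begin{equation}\label{eq:good}
g_{it}\le \eps\alpha_i(T-t)\qquad\text{for all agents $i$ and all rounds $t=1,\dots,T$.}
\end{equation}
\end{definition}

\subsection*{Benchmarks}

Let $R_s$ be the expected revenue of one truthful round with reserve $\rs$. The benchmark is the revenue of the best mechanism that is told $s$. The following consequence of Myerson's theory identifies it; a proof is in Appendix~\ref{app:lemmas}.

\begin{theorem}[Known Type]\label{thm:bench}
If the seller knows $s$, no $T$-round mechanism earns more than $TR_s$ in a Bayesian equilibrium that gives every valuation nonnegative expected utility. The constant reserve $\rs$ earns exactly $TR_s$.
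\end{theorem}

We write $\Loss_s$ for $TR_s$ minus the expected revenue of the mechanism under discussion, when the type is $s$ and the bids are truthful.

\section{The Threshold Mechanism}\label{sec:threshold}

The \textbf{threshold mechanism} $\M(\rho,\rL,\rH)$ uses the reserve $\rH$ in a round if some earlier bid exceeded $\rho$, and the reserve $\rL$ otherwise. Let
\[
S_u=\{j:\ v_j>\rho\text{ and $j$ participates in some round before $u$}\}.
\]
These sets increase with $u$ and do not depend on the bids. Agent $i$ is \emph{pivotal} in round $u$ if $S_u=\{i\}$. For an integer $\tau$ with $0\le\tau<T$, let
\[
A_i=\{\text{$i$ is pivotal in some round $u>\tau$}\}.
\]
The following proposition contains all the strategic reasoning that we need.

\begin{proposition}\label{prop:gain}
For every agent $i$ and every $t=0,\dots,T$,
\begin{equation}\label{eq:gain}
g_{it}\le \Delta\,\alpha_i(T-t)\Big[\frac{\tau}{T}+\Pr(A_i\mid\F_{it})\Big].
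\end{equation}
\end{proposition}

\begin{pf}{Proof:}
Against a reserve $r$ and a highest competing bid $b$, no bid earns more than $(v_i-\max\{r,b\})^+$, and the truthful bid earns exactly this. The competing bids do not react to a deviation. So a deviation gains only in rounds $u>t$ in which $i$ participates and faces $\rL$ in place of $\rH$, and it gains at most $\Delta$ in each. In such a round $S_u$ is nonempty, because the truthful reserve is high. It contains no agent other than $i$, because the actual reserve is low. On every realization the total gain is therefore at most
\[
\Delta\sum_{u>t}x_{iu}\one\{S_u=\{i\}\}.
\]
Since $x_{iu}$ is independent of $(S_u,\F_{it})$, it may be replaced by $\alpha_i$ in the conditional expectation. Finally, $i$ is pivotal in at most $(\tau-t)^++(T-t)\one_{A_i}$ rounds after $t$, and $(\tau-t)^+\le(T-t)\tau/T$.
\end{pf}

Revenue can also be compared round by round. For fixed bids, lowering the reserve from $\rH$ to $\rL$ loses no sale and cuts the price by at most $\Delta$. Raising it from $\rL$ to $\rH$ hurts only if all bids are below $\rH$, and then costs at most $\rH$. Since the reserve never falls,
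\begin{equation}\label{eq:loss}
\Loss_H\le\Delta\big[\tau+T\Pr(r_{\tau+1}=\rL)\big],\qquad
\Loss_L\le \rH\,T\Pr(r_T=\rH).
\end{equation}
Taking $t=0$ in~\eqref{eq:gain} leads to the first form of the result, proved in Appendix~\ref{app:IC}.

\begin{theorem}\label{thm:IC}
Let $F_L$ be supported on $[0,\bar L]$ with $\bar L\le\rho$. Suppose that
\[
n\ge n_0\equiv 1+\frac{1.59\,\ell}{h},\qquad
T\ge T_0\equiv\frac2\delta\Big\lceil\frac{n_0-1}{(n-1)\alpha}\Big\rceil .
\]
Then $\M(\rho,\rL,\rH)$ is $\eps$-incentive compatible, and $\Loss_s\le\eps T$ for both types.
\end{theorem}

\section{Dynamic Incentive Compatibility}\label{sec:DIC}

We now control all rounds at once and allow the low type to exceed $\rho$.

\begin{theorem}\label{thm:DIC}
Suppose that $n\lambda\le\delta$ and
\[
n\ge n_1\equiv 1+\frac{3.18\,\ell}{h},\qquad
T\ge T_1\equiv\frac4\delta\Big\lceil\frac{n_1-1}{(n-1)\alpha}\Big\rceil .
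\]
Then $\M(\rho,\rL,\rH)$ is $(\delta,\eps)$-dynamic incentive compatible. Moreover,
\[
\Loss_H\le\eps T\qquad\text{and}\qquad \Loss_L\le n\lambda\,\rH\,T .
\]
\end{theorem}

The hypotheses and the incentive guarantee are KN's. Their revenue guarantee, a loss of at most $\eps T$, follows whenever $n\lambda\le\eps/\rH$. In particular, $\lambda=0$ gives their corollary.

\begin{corollary}[Bounded Support]\label{cor:bounded}
Let $F_L$ be supported on $[0,\bar L]$ with $\bar L\le\rho$. For all $n\ge n_1$ and $T\ge T_1$, the mechanism is $(\delta,\eps)$-dynamic incentive compatible, and $\Loss_s\le\eps T$ for both types.
\end{corollary}

The proof of Theorem~\ref{thm:DIC} is in Appendix~\ref{app:DIC}. We take $\tau\le\delta T/2$, so that by~\eqref{eq:gain} it is enough to keep every $\Pr(A_i\mid\F_{it})$ at most $\delta/2$. An increasing sequence of sets cannot pass through two different singletons. Hence
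\begin{equation}\label{eq:disjoint}
A_1,\dots,A_n\ \text{ are disjoint, and }\ A_i\subseteq\{S_{\tau+1}\subseteq\{i\}\}\subseteq\{|S_{\tau+1}|\le1\}.
\end{equation}
For $s=H$, the last event will have probability at most $\delta^2/2$. The main lemma does the rest.

\begin{lemma}\label{lem:main}
Let $A_1,\dots,A_n$ be disjoint events, and let $(\F_{it})_{t\le T}$ be any filtration for each $i$. For every $\gamma>0$,
\[
\Pr\Big(\max_{i,t}\,\Pr(A_i\mid\F_{it})>\gamma\Big)\le\frac{\Pr(A_1\cup\dots\cup A_n)}{\gamma}.
\]
\end{lemma}

KN state the bound $\eps T$ under the hypothesis $n\lambda\le\delta$ alone. Their proof charges $\Delta$ per round for a reserve that is too high. The next example shows that $\rH$ is the correct charge.

\begin{example}\label{ex:false}
For $m\ge1$, let $F_L(v)=v^m$ on $[0,1]$ and $F_H(v)=v^m/(m+1)$ on $[0,(m+1)^{1/m}]$. Both are regular, with $\rL=(m+1)^{-1/m}$ and $\rH=1$. Take $n=100$, all $\alpha_i=1$, $\delta=0.1$ and $\rho=0.999^{1/m}>\rL$. Then $\lambda=0.001$, $h>1/2$, $n_1<21$ and $T_1=40$. The hypotheses of Theorem~\ref{thm:DIC} therefore hold for every $T\ge40$.

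Let $s=L$. With probability $\beta=1-0.999^{100}>0.095$, some valuation exceeds $\rho$. The reserve then becomes $1$ and nothing is sold after the first round, while the benchmark collects at least $\rL$ in every round. In all other cases the two revenues agree. Thus
\[
\Loss_L\ge\beta\,\rL\,(T-1).
\]
For $m=99$ we have $\rL>0.954$ and $\eps<0.0046$, so $\Loss_L>19\,\eps T$.

Averaging over the type does not rescue the claim. For $s=H$, the mechanism can beat the benchmark only if all valuations are below $1$. This has probability $(m+1)^{-100}$ and is worth at most $1$ per round. With equally likely types, the expected loss exceeds $9\,\eps T$.

As $m$ and $T$ grow, the lower bound on $\Loss_L/T$ tends to $\beta\rH$. The same construction with $n\lambda\to0$ has $\beta/(n\lambda)\to1$, so the bound in Theorem~\ref{thm:DIC} is asymptotically tight.
\end{example}

\section{The Generalized Threshold Mechanism}\label{sec:general}

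To remove the upper bound on $n$, KN introduce the mechanism $\M(\rho,\rL,\rH,k)$, which raises the reserve once at least $k$ distinct agents have bid above $\rho$. Nothing above depends on this section.

\begin{theorem}\label{thm:general}
Assume private feedback and $\lambda\le h/18$. Let $n_3=1+8.48\,\ell/h$ and $n_4=0.56\,\ell/\lambda\in(0,\infty]$. Suppose that
\[
n\ge n_3,\qquad T\ge\frac4\delta\Big\lceil\frac{n_3-1}{(\min\{n,n_4\}-1)\alpha}\Big\rceil .
\]
Take $k=2.26\,\ell$ if $n\le n_4$, or $k=4\lambda n$ if $n\ge n_4$. Then $\M(\rho,\rL,\rH,k)$ is $(\delta,\eps)$-dynamic incentive compatible, $\Loss_H\le\eps T$, and $\Loss_L\le\delta\,\rH\,T/2$.
\end{theorem}

KN write $\max\{n_3,n_4\}$ in place of $n_4$, but the assumption on $\lambda$ forces $n_3\le n_4$. Their bound $\eps T$ on the loss fails here too. The parameters of Example~\ref{ex:false} satisfy the hypotheses, and the probability of a mistaken switch is positive and independent of $m$, while $\eps\to0$ as $m\to\infty$.

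Several agents can now be pivotal together. To keep the constants, the proof in Appendix~\ref{app:general} combines Proposition~\ref{prop:gain} with KN's conditioning argument, and we claim no new idea for that step. The proof also covers a case that KN leave out: an agent whose valuation exceeds $\rho$ although the type is low.

\section{Discussion}

\subsubsection*{Public Bids}
Theorems~\ref{thm:IC} and~\ref{thm:DIC} allow the seller to publish all past bids. Theorem~\ref{thm:DIC} holds even if the agents know one another's valuations. Extra information may lead an agent to conclude that he will be pivotal for a long time, but Lemma~\ref{lem:main} shows that this rarely happens to anyone.

\subsubsection*{Transient Valuations}
KN also consider agents who occasionally redraw their valuations from $F_s$. In that model, let $S_u$ be the set of agents who participated before round $u$ with a current valuation above $\rho$. Proposition~\ref{prop:gain} and~\eqref{eq:disjoint} are unchanged, and Lemma~\ref{lem:tail} needs only each agent's valuation at his first participation. So Theorem~\ref{thm:IC} and Corollary~\ref{cor:bounded} carry over, with the loss still measured against $TR_s$.

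\section{Conclusion}

The threshold mechanism is dynamic incentive compatible because at most one agent can ever hold the reserve down, and he can rarely do so for long. This observation replaces the analysis of the agents' beliefs. On the revenue side, the two possible mistakes have different costs: a reserve that is too low loses at most the gap between the reserves, while one that is too high can lose the sale. It would be interesting to find a similar argument for mechanisms that choose among many reserves.

\appendix

\section{Proof of Theorem~\ref{thm:IC}}\label{app:IC}

We use one binomial estimate, proved in Appendix~\ref{app:lemmas}.

\begin{lemma}\label{lem:tail}
Let $s=H$, $0<\theta\le1$ and $c\in\{1,2\}$, and suppose that $\tau=c\lceil\theta/\alpha\rceil<T$. The agents belong to $S_{\tau+1}$ independently, each with probability at least $p=(1-e^{-c})h\theta$. With $\mu=(n-1)p$,
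\[
\Pr(S_{\tau+1}\subseteq\{i\})\le e^{-\mu}\quad\text{for each $i$},\qquad
\Pr(|S_{\tau+1}|\le1)\le2e^{-3\mu/4}.
\]
\end{lemma}

\begin{pf}{Proof of Theorem~\ref{thm:IC}.}
Take $\theta=(n_0-1)/(n-1)$ and $c=1$. Then $\tau\le\delta T/2$ and $\mu=1.59(1-e^{-1})\ell\ge\ell$.

If $s=L$, every $S_u$ is empty. So $A_i$ is impossible, \eqref{eq:gain} gives $g_{i0}\le\eps\alpha_iT$, and no revenue is lost.

If $s=H$, the event $\{S_{\tau+1}\subseteq\{i\}\}$ has probability at most $e^{-\ell}=\delta/2$ and is independent of $v_i$. It contains both $A_i$ and $\{r_{\tau+1}=\rL\}$. Hence \eqref{eq:gain} gives $g_{i0}\le\eps\alpha_iT$, and \eqref{eq:loss} gives $\Loss_H\le\eps T$.
\end{pf}

\section{Proof of Theorem~\ref{thm:DIC}}\label{app:DIC}

Take $\theta=(n_1-1)/(n-1)$ and $c=2$. Then $\tau\le\delta T/2$, so by~\eqref{eq:gain}, condition~\eqref{eq:good} holds whenever $\max_{i,t}\Pr(A_i\mid\F_{it})\le\delta/2$.

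Let $s=L$. With probability at least $1-n\lambda\ge1-\delta$, no valuation exceeds $\rho$. In that case each agent knows that he will never be pivotal, so~\eqref{eq:good} holds, and the reserve stays low. By~\eqref{eq:loss}, $\Loss_L\le n\lambda\rH T$.

Let $s=H$. Since $\mu=3.18(1-e^{-2})\ell\ge8\ell/3$, Lemma~\ref{lem:tail} gives
\[
\Pr(|S_{\tau+1}|\le1)\le2e^{-2\ell}=\delta^2/2 .
\]
By~\eqref{eq:disjoint} and Lemma~\ref{lem:main} with $\gamma=\delta/2$, condition~\eqref{eq:good} fails with probability at most $\delta$. By~\eqref{eq:loss}, $\Loss_H\le\Delta T(\delta/2+\delta^2/2)\le\eps T$. \hfill$\Box$

\section{Proof of Theorem~\ref{thm:general}}\label{app:general}

Since $\ell>\log2$, we have $n_3\le10\ell/h\le10\ell/(18\lambda)\le n_4$. Put
\[
\theta=\frac{n_3-1}{\min\{n,n_4\}-1}\le1,\qquad \ell'=\ell\max\{1,n/n_4\},\qquad K=\lceil k\rceil .
\]
For either choice of $k$,
\[
2.24\,\ell'\le k\le2.26\,\ell',\qquad n\lambda\le k/4,\qquad (n-1)h\theta\ge8.48\,\ell' .
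\]
Now call $i$ pivotal in round $u$ if $i\in S_u$ and $|S_u|=K$. A deviation by $i$ can lower the reserve only in such rounds, so \eqref{eq:gain} and~\eqref{eq:loss} hold with the same proofs.

Call $i$ \emph{fresh} in round $t$ if $v_i>\rho$, he has not participated before, and $r_t=\rL$. If he is not fresh, then his truthful bids never count toward the switch, or he has already been counted, or the switch has occurred. He cannot lower any reserve, so $g_{it}=0$. If he is fresh, then all he knows about the others is the event $E_{it}=\{|S_t\setminus\{i\}|<k\}$.

We use the bound $\E[z^N]\le e^{(z-1)\E N}$, valid for $z>0$ when $N$ is a sum of independent indicators.

\paragraph{High type.}
Take $c=2$ in Lemma~\ref{lem:tail}, so that $\tau\le\delta T/2$ and $\mu\ge7.29\,\ell'$. Markov's inequality with $z=1/e$ gives
\[
\Pr(E_{i,\tau+1})\le e^{k-(1-1/e)\mu}\le e^{-2\ell}=\delta^2/4 .
\]
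By~\eqref{eq:loss}, $\Loss_H\le\eps T$. Since $A_i\subseteq E_{i,\tau+1}$, a fresh agent with $\Pr(E_{it})\ge\delta/2$ has $\Pr(A_i\mid\F_{it})\le\delta/2$, and so satisfies the inequality in~\eqref{eq:good}. If some pair $(j,t)$ has $\Pr(E_{jt})<\delta/2$, choose one with the smallest $t$. Outside $E_{jt}$ the reserve is high from round $t$ on, and nobody is fresh in those rounds. Hence~\eqref{eq:good} fails with probability at most $\delta/2$.

\paragraph{Low type.}
Let $N$ be the number of valuations above $\rho$, and let $N_i$ be the number among the agents other than $i$. Then $\E[e^N]\le e^{0.43k}$, so $\Pr(N\ge k)\le e^{-0.57k}\le\delta/2$. By~\eqref{eq:loss}, this proves the revenue bound.

For the incentives, use~\eqref{eq:gain} with $\tau=0$. We have $A_i\subseteq B_i\equiv\{N_i\ge K-1\}$, and $E_{it}$ contains the complement of $B_i$. So a fresh agent has
\[
\Pr(A_i\mid\F_{it})\le\Pr(B_i\mid E_{it})\le\Pr(B_i).
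\]
It remains to show that $\Pr(B_i)\le\delta$. If $\delta\ge1/2$, then since $K\ge2$, Markov's inequality gives $\Pr(B_i)\le K/(4(K-1))\le1/2$. If $\delta<1/2$, then $\ell>\log4$, and
\[
\Pr(B_i)\le e^{1-0.57k}\le e^{1-1.27\ell}\le2e^{-\ell}=\delta .
\]
Thus~\eqref{eq:good} holds almost surely. \hfill$\Box$

\section{Proofs of Lemmas and of Theorem~\ref{thm:bench}}\label{app:lemmas}

\begin{pf}{Proof of Lemma~\ref{lem:main}.}
Let $D_{it}$ be the event that $t$ is the first round with $\Pr(A_i\mid\F_{it})>\gamma$. It belongs to $\F_{it}$, so $\gamma\Pr(D_{it})\le\Pr(A_i\cap D_{it})$. The events $A_i\cap D_{it}$ are pairwise disjoint. Sum over $i$ and $t$.
\end{pf}

\begin{pf}{Proof of Lemma~\ref{lem:tail}.}
Agent $j$ lies in $S_{\tau+1}$, independently of the others, with probability
\[
h\big(1-(1-\alpha_j)^\tau\big)\ge h(1-e^{-c\theta})\ge p,
\]
where the last step uses concavity in $\theta$. Therefore $\Pr(S_{\tau+1}\subseteq\{i\})\le(1-p)^{n-1}\le e^{-\mu}$, and
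\[
\Pr(|S_{\tau+1}|\le1)\le(1-p)^n+np(1-p)^{n-1}\le(1+\mu)e^{-\mu}.
\]
Finally, $2e^{\mu/4}\ge2+\mu/2+\mu^2/16=1+\mu+(1-\mu/4)^2\ge1+\mu$.
\end{pf}

\begin{pf}{Proof of Theorem~\ref{thm:bench}.}
We use the standard argument for persistent valuations; cf.~\cite{BB84}. Let $Q_i(v)$ and $P_i(v)$ be the expected number of items and the expected total payment of agent $i$ when his valuation is $v$. He can imitate any other valuation $v'$, so
\[
vQ_i(v)-P_i(v)\ge\max\{0,\ vQ_i(v')-P_i(v')\}.
\]
By Myerson's payment identity~\cite{Myerson81}, these inequalities imply $\E[P_i(v_i)]\le\E[\phi_s(v_i)Q_i(v_i)]$, with equality when the infimum of the utilities is zero.\footnote{If $F_s$ has infinite mean, the integration by parts adds the term $\sup_vQ_i(v)\cdot\lim_{v\to\infty}v(1-F_s(v))$. The limit is finite by regularity, and $\sup_vQ_i(v)\le\alpha_iT$ with equality for the second price auction. The conclusion is therefore the same.} Each item goes to at most one participant, so the revenue is at most
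\[
\sum_{t=1}^T\E\Big[\max_i\,x_{it}\,\phi_s(v_i)^+\Big].
\]
With the constant reserve $\rs$, truthful bidding is an equilibrium and the lowest valuations get zero utility. By regularity, each item goes to the participant with the largest virtual value whenever that value is positive. This mechanism attains the bound, and its revenue is $TR_s$.
\end{pf}

\end{document}
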